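# The homotopy classification of motivic realizations of $\mathcal A(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every field of characteristic different from 2, we classify up to equivalence the finite complete motivic spectra whose cohomology is free of rank one over $\mathcal A(1)$. Every Steenrod module structure on $\mathcal A(1)$ is realized, and its realizations form a torsor under an explicit quotient of $(K_3^M/2)^2$. Over $\mathbb R$, and also $C_2$-equivariantly, the 128 modules of Bhattacharya, Guillou and Li have exactly 166 realizations. Exactly 18 of these are self-dual.

## 1. Introduction

### Previous results

Davis and Mahowald [DM] showed that the classical algebra $\mathcal A(1)$ has four Steenrod module structures, each uniquely realized. Bhattacharya, Guillou and Li constructed an $\mathbb R$-motivic realization in [BGL1]. In [BGL2] they proved that there are 128 module structures over $\mathbb R$, and that each is realized by the cofiber of a map between four-cell complexes. They also obtained the $C_2$-equivariant analogue.

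They suspected that realizations are not unique, but left this open. In [BGL3] they proved that exactly 16 of the 128 modules are self-dual. They note there that uniqueness is unknown, so that the corresponding spectra might fail to be self-dual. To my knowledge these are the best previous results.

We settle both questions and extend the classification to all fields of characteristic different from 2.

### Statement of results

Let $F$ be such a field. Put $k_n=K_n^M(F)/2$, and let $\rho\in k_1$ be the class of $-1$. Let $H$ represent mod 2 motivic cohomology, with coefficient ring $\mathbb M=k_*[\tau]$. Let $A$ be the motivic Steenrod algebra. Let $B=\mathcal A(1)$ be the subring generated by $\mathbb M$, $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$.

Let $\mathcal F\subset \mathrm{SH}(F)$ be the thick subcategory generated by the $(2,\eta)$-completed bigraded spheres. A *realization* of an $A$-module $M$ is an object $X\in\mathcal F$ with $H^{**}X\cong M$. Write $\mathcal R(M)$ for the set of equivalence classes of realizations.

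For a tuple
$$\mathbf v=(a,b,c,d,e,f,q)\in k_1^4\times\mathbb F_2^2\times k_2$$
put
$$b'=b+e\rho,\qquad c'=c+f\rho,\qquad j=ac'+bd .$$
Define $G_{\mathbf v}=(k_3\oplus k_3)/J_{\mathbf v}$, where
$$J_{\mathbf v}=k_2\,(a,d)+k_2\,(b,c)+k_2\,(b',c')+k_1\,(\rho a,0)+\mathbb F_2\,(\rho bb',0)+\mathbb F_2\,(0,\rho cc').$$

**Theorem A.** *Let $F$ be any field of characteristic different from 2.*

1. *The $A$-modules that are $B$-free on one generator of degree $(0,0)$ are classified by the tuples $\mathbf v$. The module $M_{\mathbf v}$ is given by (5) below.*
2. *The set $\mathcal R(M_{\mathbf v})$ is a nonempty torsor under $G_{\mathbf v}$. Every realization is an eight-cell complex in the uncompleted category $\mathrm{SH}(F)$.*
3. *All the modules $M_{\mathbf v}$ are uniquely realized if and only if $k_3=0$.*

For example, there are 4 homotopy types over $\mathbb C$, 64 over a finite field of odd order, and 2048 over $\mathbb Q_p$ for odd $p$.

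**Theorem B.** *Let $F=\mathbb R$.*

1. *There are exactly 166 homotopy types of realizations. Of the 128 modules, 94 have one realization, 32 have two, and 2 have four.*
2. *Betti realization is a bijection from these to the homotopy types of finite 2-complete $C_2$-spectra whose cohomology is $\mathcal A^{C_2}(1)$-free on a generator of degree $(0,0)$.*
3. *Exactly 18 of the 166 satisfy $X\simeq\Sigma^{6,2}X^\vee$, where $X^\vee$ is the Spanier–Whitehead dual. Exactly four others have self-dual cohomology without being self-dual.*

For $F=\mathbb R$, the list of modules and their realization as cofibers are due to [BGL2]. The extension to other fields, the classification of realizations, and Theorem B are new.

We borrow the cofiber construction from [DM, BGL2] and the use of coweight from [DI2]. We compare two realizations by the Adams differential $d_2(1)$, a classical device (compare [Bou]). The main work is to compute the group containing $d_2(1)$ exactly, and to show that this invariant is complete and takes every value.

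## 2. The modules

We grade cohomologically. An element of degree $(n,w)$ has *weight* $w$ and *coweight* $n-w$. Thus $k_n$ lies in degree $(n,n)$ and $\tau$ in degree $(0,1)$. Write
$$\beta=\mathrm{Sq}^1,\qquad P=\mathrm{Sq}^2,\qquad S=\mathrm{Sq}^4,\qquad R=P\beta P+\rho\beta P\beta .$$

We use the structure of $A$ and its dual from [V, HKØ]. The subring $k_*$ is central. The Cartan formula and the Adem relations give
$$\beta\tau=\tau\beta+\rho,\qquad P\tau=\tau P+\tau\rho\beta,\qquad S\tau=\tau S+\tau\rho\beta P,\tag{1}$$
$$\beta^2=0,\qquad P^2=\tau\beta P\beta,\qquad S\beta=\beta S+R,\qquad S^2=PSP+\tau\beta PS\beta.\tag{2}$$
Taking the commutator of the last relation with $\beta$ gives
$$SR=RS+\beta PSP+PSP\beta+\rho\beta PS\beta.\tag{3}$$

The free module $Bx_0$ has the following $\mathbb M$-basis.

| | $x_0$ | $x_1$ | $x_2$ | $x_3$ | $y_3$ | $y_4$ | $y_5$ | $y_6$ |
|---|---|---|---|---|---|---|---|---|
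| degree | (0,0) | (1,0) | (2,1) | (3,1) | (3,1) | (4,1) | (5,2) | (6,2) |
| image under $\beta$ | $x_1$ | 0 | $x_3$ | 0 | $y_4$ | 0 | $y_6$ | 0 |
| image under $P$ | $x_2$ | $y_3$ | $\tau y_4$ | $y_5$ | 0 | $y_6$ | 0 | 0 |

In particular $Bx_0$ vanishes in coweights greater than 4, and its part in degree $(0,0)$ is $\mathbb F_2x_0$.

Let $\mathfrak m\subset\mathbb M$ be the ideal of elements of positive weight. By the Cartan formula, $A\mathfrak m\subset\mathfrak mA$.

**Lemma 1.** *As a left $B$-module, $A$ has a homogeneous basis $\{g_i\}_{i\ge0}$ consisting of*
$$g_0=1,\quad S,\quad SP,\quad SP\beta,\quad \mathrm{Sq}^8,\quad SPS,\tag{4}$$
*of coweights $0,2,3,4,4,5$, together with elements of coweight at least 6. Every $g_i$ with $i>0$ has positive weight.*

*Proof.* The quotient $A_0=A/\mathfrak mA$ is the Hopf algebra dual to $\Lambda[\tau_0,\tau_1,\dots]\otimes\mathbb F_2[\xi_1,\xi_2,\dots]$, where
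$$\Delta\xi_n=\sum_i\xi_{n-i}^{2^i}\otimes\xi_i,\qquad \Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{2^i}\otimes\tau_i .$$
Its Hopf subalgebra $B_0=B/\mathfrak mB$ is dual to $\Lambda[\tau_0,\tau_1,\xi_1]$. By the Milnor–Moore theorem, any lift of a basis of $\mathbb F_2\otimes_{B_0}A_0$ is a $B_0$-basis of $A_0$. The dual of this quotient is
$$\mathbb F_2[\xi_1^2,\xi_2,\xi_3,\dots]\otimes\Lambda[\tau_2,\tau_3,\dots].$$
Its monomials of coweight at most 5 are $1,\xi_1^2,\xi_2,\tau_2,\xi_1^4,\xi_1^2\xi_2$. They lie in distinct degrees. By the coproduct formulas, they pair to 1 with the respective elements of (4).

Extend (4) to a lift $\{g_i\}$ of a basis. Then $\bigoplus Bg_i\to A$ is a map of free $\mathbb M$-modules, bounded below in weight, which is an isomorphism modulo $\mathfrak m$. By the graded Nakayama lemma it is an isomorphism. ∎

**Proposition 2.** *For each $\mathbf v$ there is a unique $A$-module $M_{\mathbf v}$ extending the $B$-module $Bx_0$ and satisfying*
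$$\begin{aligned}
Sx_0&=ax_3+by_3+(1+e)\tau y_4,& Sx_1&=y_5+b'y_4,\\
Sx_2&=jy_4+cy_5+f\tau y_6,& Sx_3&=c'y_6,\\
Sy_3&=dy_6,& \mathrm{Sq}^8x_0&=qy_6 .
\end{aligned}\tag{5}$$
*Every extension has this form. The modules $M_{\mathbf v}$ are pairwise non-isomorphic, and their only degree-preserving endomorphisms are 0 and 1.*

*Proof.* An extension is the same as a degree-preserving $B$-linear map $\pi:A\to Bx_0$ with $\pi(1)=x_0$ whose kernel is a left ideal.

First ignore the condition on the kernel. By Lemma 1, $\pi$ is freely determined by its values on $S$, $SP$, $SP\beta$ and $\mathrm{Sq}^8$. For degree reasons these values have the forms given in (5) for $Sx_0$, $Sx_2$, $Sy_3$ and $\mathrm{Sq}^8x_0$, with $j\in k_2$ as yet arbitrary.

The kernel of $\pi$ has $B$-basis $\{g_i+b_i\}_{i>0}$, where $b_ix_0=\pi(g_i)$. It is a left ideal exactly when $\pi(g_l(g_i+b_i))=0$ for all $i,l>0$. These elements have coweight greater than 4, and so vanish, unless $g_l=g_i=S$.

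Define $\mathbf s(\theta x_0)=\pi(S\theta)$ for $\theta\in B$. The one remaining condition is $\mathbf s\mathbf sx_0=\pi(S^2)$. The operator $\mathbf s$ satisfies the same commutation rules with $k_*$, $\tau$ and $\beta$ as $S$ does. Since $Rx_0=y_5+\rho y_4$ and $Rx_2=0$, we get
$$\mathbf sx_1=y_5+b'y_4,\qquad \mathbf sx_3=c'y_6 .$$
Also $\mathbf sy_4=0$ by coweight, so $\mathbf s(\tau y_4)=0$ by (1). Hence
$$\mathbf s\mathbf sx_0=(ac'+bd)y_6,\qquad \pi(S^2)=P\mathbf sx_2+\tau\beta P\mathbf sx_1=jy_6 .$$
So the condition is $j=ac'+bd$.

Finally, a nonzero degree-preserving map between two of these modules fixes $x_0$. It is therefore the identity of $Bx_0$. ∎

This proves Theorem A(1).

## 3. The Ext computation

Fix $M=M_{\mathbf v}$. Write $\mathrm{Ext}^{s,t}(N,N')$ for the $s$-th derived functor of the $A$-linear maps that lower degree by $(t,0)$.

Put $\bar A=A/B$, a $B$-bimodule. The normalized relative bar resolution of $M$ (see [Ho]) has terms $A\otimes_B\bar A^{\otimes_Bs}\otimes_BM$. By Lemma 1 and induction on $s$, the left $B$-module $\bar A^{\otimes_Bs}\otimes_BM$ is free on the symbols
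$$g_{i_1}|\cdots|g_{i_s}|x_0\qquad(i_1,\dots,i_s>0).$$
So this is a free $A$-resolution. Thus $\mathrm{Ext}^{*,t}(M,N)$ is the cohomology of the complex $C^{*,t}(N)$ of $B$-linear maps $\bar A^{\otimes_B*}\otimes_BM\to N$ lowering degree by $(t,0)$. We write $\partial$ for the bar differential. For example,
$$\partial\phi(g|g'|m)=g\,\phi(g'|m)+\phi(gg'|m)+\phi(g|g'm).$$

Each basis symbol has coweight at least $2s$. Hence, if $N$ vanishes in coweights greater than $n$, then
$$C^{s,t}(N)=0\quad\text{and}\quad\mathrm{Ext}^{s,t}(M,N)=0\qquad\text{for }2s-t>n.\tag{6}$$

**Proposition 3.** *$\mathrm{Ext}^{s,s-1}(M,M)=0$ for all $s\ge3$.*

*Proof.* For $s\ge4$ this follows from (6).

A cochain in $C^{3,2}(M)$ is determined by its value on $S|S|S|x_0$, which lies in $M^{10,6}=k_4y_6$. Given $\kappa\in k_4$, let $\psi\in C^{2,2}(M)$ send $SP|SP|x_0$ to $\kappa y_6$ and all other basis symbols to zero. Then
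$$\partial\psi(S|S|S|x_0)=\psi(S^2|S|x_0)+\psi(S|S^2|x_0)+\psi(S|S|Sx_0).$$

The three arguments have the same degree as $SP|SP|x_0$. In that degree, $\psi$ kills every left multiple by an element of $B$ of nonzero degree. Since $A\mathfrak m\subset \mathfrak mA$, it also kills every tensor containing a factor from $\mathfrak m$.

We have $Sx_0\in\mathfrak mM$ and $S^2\equiv PSP$ modulo $\mathfrak mA$. So the first and third terms vanish, and the second equals $\psi(SP|SP|x_0)=\kappa y_6$. Thus every element of $C^{3,2}(M)$ is a coboundary. ∎

**Proposition 4.** *$\mathrm{Ext}^{2,1}(M,M)\cong G_{\mathbf v}$.*

*Proof.* **Step 1: reduction to one operator.** By (6), $C^{3,1}(M)=0$. So we need the cokernel of $\partial:C^{1,1}(M)\to C^{2,1}(M)$. By coweight, a cochain $\psi\in C^{2,1}(M)$ is freely specified by
$$\begin{aligned}
\psi(S|S|x_0)&=T_1y_4+T_2y_5+T_3\tau y_6,\\
\psi(S|SP|x_0)&=T_4y_6,\\
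\psi(SP|S|x_0)&=T_5y_6,
\end{aligned}$$
with $T_1,T_4,T_5\in k_3$, $T_2\in k_2$ and $T_3\in k_1$. Note that $S|SP|x_0=S|S|x_2$.

For $\phi\in C^{1,1}(M)$ put $Dm=\phi(S|m)$. The operator $D$ has degree $(3,2)$. By Lemma 1, $\phi$ is freely specified by
$$Dx_0,\quad Dx_2,\quad Dy_3,\quad \phi(\mathrm{Sq}^8|x_0),\quad \phi(SPS|x_0).$$
Since $B$ maps to zero in $\bar A$, relations (1)–(3) show that $D$ is $\mathbb M$-linear and that
$$D\beta=\beta D,\qquad DR=P\beta PD+\beta PDP+PDP\beta.\tag{7}$$
So $Dx_0$, $Dx_2$ and $Dy_3$ determine $D$. The last relation in (2) gives
$$\partial\phi(S|S|m)=(SD+DS+PDP+\tau\beta PD\beta)\,m.\tag{8}$$

Thus the coordinates $T_1,\dots,T_4$ of $\partial\phi$ depend only on $D$. If $D=0$, then $\partial\phi(SP|S|x_0)=\phi(SPS|x_0)$, which is arbitrary. We may therefore discard the coordinate $T_5$.

**Step 2: the coboundaries.** The general values of $D$ are
$$\begin{aligned}
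Dx_0&=u_2x_1+u_1x_2+u_0\tau x_3+u_0'\tau y_3,\\
Dx_2&=p_2x_3+p_2'y_3+p_1\tau y_4+p_0\tau y_5,\\
Dy_3&=r_2y_4+r_1y_5+r_0\tau y_6,
\end{aligned}$$
where a coefficient with subscript $i$ ranges over $k_i$. Applying $\beta$ gives
$$\begin{aligned}
Dx_1&=(u_1+\rho u_0)x_3+u_0'(\rho y_3+\tau y_4),\\
Dx_3&=(p_2'+\rho p_1)y_4+p_0(\rho y_5+\tau y_6),\\
Dy_4&=(r_1+\rho r_0)y_6 .
\end{aligned}$$
From (1) we also have
$$\begin{aligned}
PDx_0&=u_2y_3+(u_1+\rho u_0')\tau y_4+u_0\tau y_5,\\
PDx_2&=p_2y_5+(p_1+\rho p_0)\tau y_6,\\
PDy_3&=r_2y_6 .
\end{aligned}$$
Evaluating the second identity of (7) on $x_0$ now gives $Dy_5=\ell y_6$, and hence $Dy_6=0$, where
$$\ell=u_2+p_2+r_2+\rho(u_1+p_1+r_1)+\rho^2(u_0'+p_0+r_0).$$

For $m=x_0$, the four terms of (8) are $PDx_2$ and
$$\begin{aligned}
SDx_0&=(b'u_2+ju_1)y_4+(u_2+cu_1)y_5+\big(fu_1+(c'+\rho)u_0+du_0'\big)\tau y_6,\\
DSx_0&=(ap_2'+\rho ap_1+br_2)y_4+(\rho ap_0+br_1)y_5\\
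&\qquad+\big(ap_0+br_0+(1+e)(r_1+\rho r_0)\big)\tau y_6,\\
\tau\beta PDx_1&=(u_1+\rho u_0+\rho u_0')\tau y_6 .
\end{aligned}$$
For $m=x_2$, the last two terms of (8) vanish, and
$$SDx_2=(c'p_2+dp_2')y_6,\qquad DSx_2=\big(j(r_1+\rho r_0)+c\ell\big)y_6 .$$
Therefore $\partial\phi$ has coordinates
$$\begin{aligned}
T_1&=b'u_2+ju_1+ap_2'+\rho ap_1+br_2,\\
T_2&=p_2+u_2+cu_1+br_1+\rho ap_0,\\
T_3&=p_1+(1+f)u_1+(1+e)r_1+c'u_0+(d+\rho)u_0'+(a+\rho)p_0+(b'+\rho)r_0,\\
T_4&=c'p_2+dp_2'+j(r_1+\rho r_0)+c\ell .
\end{aligned}\tag{9}$$

**Step 3: the cokernel.** The variables $p_2$ and $p_1$ let us prescribe $T_2$ and $T_3$ arbitrarily. So the cokernel is $k_3\oplus k_3$ modulo the pairs $(T_1,T_4)$ that occur with $T_2=T_3=0$.

Solve these two equations for $p_2$ and $p_1$, and substitute. The table gives the coefficient of each remaining variable.

| variable | in $p_2$ | in $p_1$ | in $T_1$ | in $T_4$ |
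|---|---|---|---|---|
| $p_2'$ | 0 | 0 | $a$ | $d$ |
| $r_2$ | 0 | 0 | $b$ | $c$ |
| $u_2$ | 1 | 0 | $b'$ | $c'$ |
| $u_1$ | $c$ | $1+f$ | $ac+bd+\rho a$ | 0 |
| $r_1$ | $b$ | $1+e$ | $(1+e)\rho a$ | $j+bc'+b'c$ |
| $u_0'$ | 0 | $d+\rho$ | $\rho a(d+\rho)$ | $\rho cd$ |
| $p_0$ | $\rho a$ | $a+\rho$ | $\rho a(a+\rho)$ | $\rho j+\rho bd$ |
| $u_0$ | 0 | $c'$ | $\rho ac'$ | $\rho cc'$ |
| $r_0$ | 0 | $b'+\rho$ | $\rho a(b'+\rho)$ | $\rho j+\rho b'c$ |

For $z\in k_1$ we have $z(ac+bd,0)=zc(a,d)+zd(b,c)$. So the first four rows span
$$J'=k_2(a,d)+k_2(b,c)+k_2(b',c')+k_1(\rho a,0).$$
For every $z\in k_1$, this group contains
$$\begin{aligned}
z(0,\rho d)&=z\rho(a,d)+z(\rho a,0),\\
z(0,bc'+b'c)&=zb(b',c')+zb'(b,c),\\
z(0,j)&=za(b',c')+zb'(a,d)+ez(0,\rho d).
\end{aligned}$$
Hence rows five to seven contribute only elements of $J'$. Modulo $J'$, row eight is $(0,\rho cc')$. Row nine is $(0,\rho b'c)$, which differs from $(\rho bb',0)$ by $\rho b'(b,c)\in J'$. The rows therefore span $J_{\mathbf v}$. ∎

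## 4. Classification of realizations

### 4.1 The Adams spectral sequence

The $H$-nilpotent completion of a connective motivic spectrum is its $(2,\eta)$-completion [BØ, Theorem 2.3]. This extends work of Hu–Kriz–Ormsby and Mantovani. It follows that every object of $\mathcal F$ is $H$-nilpotent complete.

Suppose $X\in\mathcal F$ has finite $\mathbb M$-free cohomology. Smashing with $H$ inverts the completion map of the sphere, so $H\wedge X$ is a perfect cellular $H$-module. Its dual has free homotopy, so $H\wedge X$ is a finite sum of shifts of $H$. In particular, a map between such spectra that induces an isomorphism on cohomology is an equivalence.

Let $I$ be the fiber of the unit $\mathbb 1\to H$. For two such spectra $W$ and $X$, the tower $I^{\wedge s}\wedge X$ gives the conditionally convergent Adams spectral sequence (see [DI1, §7])
$$E_2^{s,t}=\mathrm{Ext}^{s,t}(H^{**}X,H^{**}W)\Longrightarrow[\Sigma^{t-s,0}W,X],\qquad d_r:E_r^{s,t}\to E_r^{s+r,t+r-1}.$$

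We use two standard properties. A map of positive filtration is represented in $\mathrm{Ext}^1$ by the cohomology of its cofiber. Composition induces a pairing of spectral sequences which is the Yoneda product on $E_2$ and satisfies the Leibniz rule (as in [Mo]; here it comes from $I^{\wedge s}\wedge I^{\wedge s'}=I^{\wedge(s+s')}$).

In every use below, (6) or Lemma 6 leaves only finitely many nonzero groups $E_2^{s,t}$ for each value of $t-s$. Convergence is then strong [Boa, Theorem 7.1]. No finiteness hypothesis on $F$ is needed.

### 4.2 Four-cell complexes

For $\lambda\in k_1$, let $Q_\lambda$ denote an $A$-module with $\mathbb M$-basis $w,\beta w,Pw,\beta Pw$, where $w$ has degree $(0,0)$ and
$$P\beta w=\beta Pw,\qquad Sw=\lambda\,\beta Pw .$$
There is at most one such module. Indeed, its underlying $B$-module is $B/B(\beta P+P\beta)$. It vanishes in coweights greater than 2, so every $g_i$ other than $1$ and $S$ kills $w$.

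**Lemma 5.** *Each $Q_\lambda$ exists and is the cohomology of a four-cell complex $Y_\lambda\in\mathrm{SH}(F)$ on which $2$ and $\eta$ act nilpotently. In particular $Y_\lambda\in\mathcal F$.*

*Proof.* For $u\in F^\times$, let $[u]\in\pi_{-1,-1}\mathbb 1$ be the corresponding element. Its Hurewicz image is the class $\{u\}\in k_1$.

The cohomology of the cofiber $C(2)$ has a basis $m_0,m_1$ with $\beta m_0=m_1$ and $Pm_0=\lambda_0m_1$ for some $\lambda_0\in k_1$. Extension classes are additive, and $P$ detects $\eta$. So in $C(2+\eta[u])$ we have $\beta m_0=m_1$ and $Pm_0=(\lambda_0+\{u\})m_1$.

Choose $u$ with $\lambda_0+\{u\}=\lambda$, and set
$$Y_\lambda=C(2+\eta[u])\wedge C(\eta).$$
Let $n_0$ and $n_2=Pn_0$ be the basis of $H^{**}C(\eta)$, and put $w=m_0n_0$. The Cartan formula gives
$$\beta w=m_1n_0,\quad Pw=m_0n_2+\lambda m_1n_0,\quad \beta Pw=P\beta w=m_1n_2,\quad Sw=\lambda m_1n_2 .$$
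Both $\eta$ and $2+\eta[u]$ act nilpotently on $Y_\lambda$, hence so does 2. Thus $Y_\lambda$ is already complete. ∎

In $M=M_{\mathbf v}$ put $z=x_3+y_3$. Then
$$\beta z=y_4,\qquad Pz=y_5,\qquad \beta Pz=P\beta z=y_6,\qquad Sz=(c'+d)y_6 .$$
The $g_i$ other than $1$ and $S$ kill $z$ by coweight. So $K=\mathbb M\{z,y_4,y_5,y_6\}$ is an $A$-submodule, and we have an exact sequence
$$0\to K\to M\to Q\to0,\qquad K\cong\Sigma^{3,1}Q_{c'+d},\quad Q\cong Q_{a+b}.\tag{10}$$

**Lemma 6.** *If $N$ vanishes in coweights greater than $n$, then $\mathrm{Ext}^{s,t}(Q_\lambda,N)=0$ for $2s-t>n$. The map*
$$\mathrm{Ext}^{2,1}(Q,K)\to\mathrm{Ext}^{2,1}(M,M)$$
*induced by (10) is surjective.*

*Proof.* Every $Q_\lambda$ occurs as the quotient in some sequence (10). This gives an exact sequence
$$\mathrm{Ext}^{s-1,t}(Q_{c'+d},\Sigma^{-3,-1}N)\to\mathrm{Ext}^{s,t}(Q_\lambda,N)\to\mathrm{Ext}^{s,t}(M,N).$$
The module $\Sigma^{-3,-1}N$ vanishes in coweights greater than $n-2$. The first claim follows from (6) by induction on $s$, for all $\lambda$ and $N$ at once.

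In particular $\mathrm{Ext}^{2,1}(K,K)=0$. By (6), also $\mathrm{Ext}^{2,1}(M,Q)=0$. Hence both maps
$$\mathrm{Ext}^{2,1}(Q,K)\to\mathrm{Ext}^{2,1}(M,K)\to\mathrm{Ext}^{2,1}(M,M)$$
are surjective. ∎

### 4.3 The difference class

By Proposition 2, the cohomology of a realization is identified with $M$ in exactly one way. For realizations $X$ and $X'$, we may therefore define
$$\delta(X,X')=d_2(1_M)\in\mathrm{Ext}^{2,1}(M,M),$$
using the spectral sequence for $[X,X']$.

**Lemma 7.** *We have $\delta(X,X'')=\delta(X,X')+\delta(X',X'')$. Moreover $\delta(X,X')=0$ if and only if $X\simeq X'$.*

*Proof.* The formula is the Leibniz rule for $1_M\circ1_M$.

An equivalence induces $1_M$, which is then a permanent cycle. Conversely, suppose $d_2(1_M)=0$. By Proposition 3, all later differentials on $1_M$ have zero target. So $1_M$ is induced by a map $X\to X'$, and this map is an equivalence. ∎

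**Proof of Theorem A(2) and (3).** Put $Y=Y_{a+b}$ and $W=\Sigma^{2,1}Y_{c'+d}$, so that $H^{**}Y=Q$ and $H^{**}\Sigma W=K$.

The groups $\mathrm{Ext}^{s,s-1}(Q,K)$ contribute to $[W,Y]$. For $s\ge1$, differentials leaving them land in subquotients of $\mathrm{Ext}^{s',s'-2}(Q,K)$ with $s'\ge3$. These groups vanish by Lemma 6. So all classes with $s\ge1$ are permanent cycles.

*Existence.* The class of (10) in $\mathrm{Ext}^{1,0}(Q,K)$ detects a map $\alpha:W\to Y$. In the cofiber sequence
$$W\xrightarrow{\alpha}Y\xrightarrow{i}X\xrightarrow{p}\Sigma W,$$
the eight-cell complex $X$ realizes $M$.

*Every difference class occurs.* Let $\theta\in\mathrm{Ext}^{2,1}(Q,K)$, and represent it by a map $\gamma:W\to I^{\wedge2}\wedge Y$. Let $\epsilon:I^{\wedge2}\to\mathbb 1$ be the canonical map, with cofiber $T$.

The map $\alpha-(\epsilon\wedge1)\gamma$ has the same class in $\mathrm{Ext}^1$ as $\alpha$. So its cofiber $X'$ also realizes $M$. Let $i':Y\to X'$ be the inclusion, and put $\gamma'=(1\wedge i')\gamma$. Then $i'\alpha=(\epsilon\wedge1)\gamma'$, so there is a map of cofiber sequences
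$$\begin{array}{ccccccc}
W&\xrightarrow{\ \alpha\ }&Y&\xrightarrow{\ i\ }&X&\xrightarrow{\ p\ }&\Sigma W\\
\downarrow{\scriptstyle\gamma'}&&\downarrow{\scriptstyle i'}&&\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle\Sigma\gamma'}\\
I^{\wedge2}\wedge X'&\longrightarrow&X'&\longrightarrow&T\wedge X'&\longrightarrow&\Sigma I^{\wedge2}\wedge X'.
\end{array}$$

The composite of $g$ with $T\wedge X'\to H\wedge X'$ is a $d_1$-cycle, so it defines an endomorphism of $M$. By the middle square, its composite with $i^*$ is $i'^*\neq0$. By Proposition 2, this endomorphism is $1_M$.

By the definition of $d_2$, the right square shows that $d_2(1_M)$ is represented by $\Sigma\gamma'\circ p$. Thus $\delta(X,X')$ is the image of $\theta$ under the surjection of Lemma 6.

Together with Lemma 7, this shows that
$$\delta(X,-):\mathcal R(M)\to\mathrm{Ext}^{2,1}(M,M)$$
is a bijection and that $\delta$ defines a torsor structure. Every realization is equivalent to one of the eight-cell complexes $X'$. Proposition 4 identifies the group with $G_{\mathbf v}$, which proves (2).

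Each $G_{\mathbf v}$ is a quotient of $G_{\mathbf 0}=k_3\oplus k_3$. This proves (3). ∎

## 5. Proof of Theorem B

Now let $F=\mathbb R$. Then $k_*=\mathbb F_2[\rho]$, and we identify each $k_n$ with $\mathbb F_2$. The parameters become seven independent bits. In the notation of [BGL2],
$$(a,\,b,\,b',\,c,\,c',\,d,\,q)=(\alpha_{03},\ \beta_{03},\ \beta_{14},\ \beta_{25},\ \beta_{25}+\beta_{26},\ \gamma_{36},\ \beta_{06}).$$

### 5.1 The count

The order of $G_{\mathbf v}$ is the number of linear forms on $\mathbb F_2^2$ that vanish on $J_{\mathbf v}$. The three nonzero forms do so under the following conditions.

| form | condition | number of $\mathbf v$ |
|---|---|---|
| first coordinate | $a=b=b'=0$ | 16 |
| second coordinate | $d=c=c'=0$ | 16 |
| sum of coordinates | $a=d=0,\ b=c,\ b'=c',\ bb'=0$ | 6 |

The total number of realizations is therefore
$$128+16+16+6=166 .$$

Two of the conditions hold together only when all parameters other than $q$ vanish, and then all three hold. These two modules have four realizations each. Exactly one condition holds for $14+14+4=32$ modules, which have two realizations each. The remaining 94 modules are uniquely realized. This proves B(1).

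### 5.2 The equivariant classification

We use the following results of Hu–Kriz [HK, §6] and Heller–Ormsby [HO].

- Betti realization is symmetric monoidal and takes $H$ to $H\underline{\mathbb F}_2$.
- The equivariant coefficient ring is $\mathbb M'=\mathbb M\oplus NC$. Here $NC$ has one basis element in each cohomological degree $(-i,-2-i-l)$ with $i,l\ge0$.
- The equivariant Steenrod algebra is $A'=\mathbb M'\otimes_{\mathbb M}A$, and likewise for its dual.
- The $H\underline{\mathbb F}_2$-nilpotent completion of a finite $C_2$-spectrum is its 2-completion.

So §4.1 applies to the thick subcategory generated by the 2-completed representation spheres.

Let $M'$ be an $A'$-module that is $\mathcal A^{C_2}(1)$-free on a generator $x_0$ of degree $(0,0)$. From the degrees of $NC$, the element $x_0$ is the only nonzero element of degree $(0,0)$, and $M=Bx_0$ agrees with $M'$ in positive weights. By Lemma 1, $M$ is then an $A$-submodule. So $M'=\mathbb M'\otimes_{\mathbb M}M_{\mathbf v}$ for a unique $\mathbf v$, as found in [BGL2]. Its only degree-preserving endomorphisms are 0 and 1.

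The bar resolution of $M$ is $\mathbb M$-split, so its base change is a free $A'$-resolution of $M'$. Hence $C^{*,t}(M')$ computes $\mathrm{Ext}^{*,t}_{A'}(M',M')$. For $s\ge1$ the basis symbols have positive weight, so $C^{s,t}(M')=C^{s,t}(M)$. It follows that
$$\mathrm{Ext}^{s,t}_A(M,M)\xrightarrow{\ \cong\ }\mathrm{Ext}^{s,t}_{A'}(M',M')\qquad(s\ge2).$$
Thus strong convergence, Proposition 3 and Lemma 7 all hold equivariantly.

Our motivic realizations are finite complexes on which 2 is nilpotent. Their Betti realizations are therefore 2-complete, and they realize $M'$. Fix one motivic realization $X$. By naturality of $d_2$, the composite
$$\mathcal R(M)\xrightarrow{\ \mathrm{Be}\ }\mathcal R(M')\xrightarrow{\ \delta(\mathrm{Be}X,\,-)\ }G_{\mathbf v}$$
is the bijection $\delta(X,-)$. The second map is injective by Lemma 7, so the first is bijective. This proves B(2).

### 5.3 Duality

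Put $X^*=\Sigma^{6,2}X^\vee$. Its cohomology is the shifted $\mathbb M$-dual of $M=H^{**}X$, and the evaluation pairing satisfies the Cartan formula.

Apply that formula to pairs of basis elements. In the dual basis, $\beta$ and $P$ act by the transposed matrices, and $S$ does so modulo $\tau$. Thus the dual is $B$-free, with standard basis
$$\hat y_6,\ \hat y_5,\ \hat y_4,\ \hat y_3,\ \hat x_3,\ \hat x_2,\ \hat x_1,\ \hat x_0 .$$
Reading off (5), duality interchanges $a\leftrightarrow d$, $b\leftrightarrow c'$ and $b'\leftrightarrow c$. So a self-dual module satisfies
$$a=d,\qquad b=c',\qquad b'=c .$$
Sixteen modules satisfy these equations. By [BGL3, Theorem 1.1] exactly sixteen modules are self-dual, so these are the self-dual ones.

For these modules, $J_{\mathbf v}$ is spanned by
$$(a,0),\ (0,a),\ (b,c),\ (c,b),\ (bc,0),\ (0,bc).$$
This is all of $\mathbb F_2^2$ unless $a=b=c=0$. So fourteen of the modules have a unique realization, which must be self-dual.

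Let $M$ be one of the other two modules. All its parameters except possibly $q$ vanish, and $G=\mathrm{Ext}^{2,1}(M,M)$ is $\mathbb F_2^2$.

The Adams spectral sequences for $[X,X']$ and $[X'^*,X^*]$ are both that of $X^\vee\wedge X'$. Hence
$$\delta(X'^*,X^*)=\sigma\,\delta(X,X'),$$
where $\sigma$ is the automorphism of $G$ induced by duality of modules. So $X\mapsto X^*$ is an affine involution of the torsor $\mathcal R(M)$, with linear part $\sigma$.

**Claim.** $\sigma\ne1$.

The inclusion $\mathbb My_6\to M$ is dual to the projection $M\to\mathbb M$. So $\sigma$ takes the image $G_{\rm top}$ of $\mathrm{Ext}^{2,1}(M,\mathbb My_6)$ in $G$ to the image $G_{\rm bot}$ of $\mathrm{Ext}^{2,1}(\mathbb M,M)$.

By (9), $T_1$ vanishes on all coboundaries for this $M$. It therefore defines a linear form on $G$, and this form is zero on $G_{\rm top}$. It suffices to show that it is nonzero on $G_{\rm bot}$.

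The submodule $L=\mathbb M\{y_4,y_6\}$ is an extension of $\mathbb My_4$ by $\mathbb My_6$, with class $h_1=[\xi_1]$. Let $h_2=[\xi_1^2]$. The coproduct of $\xi_2$ gives $h_1h_2=0$. Hence $\rho^3h_2^2\in\mathrm{Ext}^{2,1}(\mathbb M,\mathbb My_4)$ lifts to $\mathrm{Ext}^{2,1}(\mathbb M,L)$. Let $\zeta\in G_{\rm bot}$ be the image of a lift.

The class $h_2$ is represented by the $B$-split extension $\mathbb M\{n_0,n_4\}$ with $Sn_0=n_4$. Apply its connecting homomorphism twice in the bar complex. This shows that the pullback of $h_2^2$ to $M$ has a representative with value 1 on $S|S|x_0$.

Cochains with values in $\mathbb My_4$ lift to cochains with values in $L$. So $\zeta$ has a representative whose value on $S|S|x_0$ is $\rho^3y_4$ modulo $\mathbb My_6$. Thus $T_1(\zeta)\neq0$, which proves the claim.

Since $\sigma$ is a nontrivial involution of $\mathbb F_2^2$, the kernel and image of $1+\sigma$ are the same line. Write the affine involution as $x\mapsto\sigma x+t$. Then $(1+\sigma)t=0$, so the fixed-point equation $(1+\sigma)x=t$ has exactly two solutions.

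Each of the two exceptional modules therefore has two self-dual realizations, and two realizations that are interchanged by duality. There are $14+2+2=18$ self-dual realizations in all, and four others with self-dual cohomology. This proves B(3). ∎
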